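\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{CON}{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}

\begin{document}
\title{Quasi-kernels Beyond the Exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set $Q$ from which every vertex can be reached in at most two steps. Erd\H{o}s and Sz\'ekely conjectured that every $n$-vertex digraph without sources has a quasi-kernel with $|Q|\le n/2$. Equivalently, every $n$-vertex digraph should have a quasi-kernel with $|N^+[Q]|\ge n/2$. The best general bounds in the literature, due to Wang and Chen, are $|Q|\le n-\Omega(n^{4/5})$ and $|N^+[Q]|=\Omega(n^{3/4})$. We prove that for each $\theta>0$ there is $\delta>0$ such that every large digraph with maximum outdegree at most $n^{1-\theta}$ has a quasi-kernel with $|N^+[Q]|\ge n^{3/4+\delta}$. For digraphs with no transitive triangle, and in particular for all orientations of triangle-free graphs, we obtain $n^{4/5}/\ln^3 n$ with no restriction on the degrees. Both results have counterparts for small quasi-kernels.
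\end{abstract}

\section{Introduction and notation}

All digraphs are finite and loopless, and a pair of opposite arcs is allowed. Let $D$ be a digraph with vertex set $V$. For $X\subseteq V$, the set $N^+[X]$ consists of $X$ and all outneighbors of vertices of $X$, and $N^+(X)=N^+[X]\setminus X$. The sets $N^-[X]$ and $N^-(X)$ are defined in the same way with inneighbors. We say that $X$ \emph{covers} the vertices of $N^+[X]$. A \emph{source} is a vertex with no inneighbor, and $\Delta^+(D)$ is the maximum outdegree of $D$. A set of vertices is \emph{acyclic} if it spans no directed cycle. A \emph{transitive triangle} consists of three arcs $uv$, $vw$, $uw$.

An independent set $Q$ is a \emph{kernel} if $N^+[Q]=V$, and a \emph{quasi-kernel} if $N^+[N^+[Q]]=V$. Every acyclic digraph has a kernel, and Chv\'atal and Lov\'asz~\cite{CL} showed that quasi-kernels always exist. The following problem dates from 1976.

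\begin{CON}[Erd\H{o}s--Sz\'ekely~\cite{ES}]\label{small}
Every $n$-vertex digraph without sources has a quasi-kernel $Q$ with $|Q|\le n/2$.
\end{CON}

Kostochka, Luo and Shan~\cite{KLS} confirmed it for digraphs that split into two kernel-perfect parts, which include the orientations of $4$-colorable graphs. Nguyen, Scott and Seymour~\cite{NSS} confirmed it for split digraphs. Progress on arbitrary digraphs has come through a second conjecture.

\begin{CON}[Spiro~\cite{Sp1}]\label{large}
Every $n$-vertex digraph has a quasi-kernel $Q$ with $|N^+[Q]|\ge n/2$.
\end{CON}

The two conjectures are equivalent~\cite{AGLM,Sp1}. Rutschmann~\cite{Ru} found quasi-kernels covering $n^{2/3-o(1)}$ vertices. Spiro~\cite{Sp2} removed the $o(1)$ term and showed that an exponent $\alpha$ in Conjecture~\ref{large} corresponds to the bound $n-\Omega(n^{1/(2-\alpha)})$ in Conjecture~\ref{small}. Wang and Chen then obtained $|N^+[Q]|=\Omega(n^{3/4})$ and $|Q|\le n-\Omega(n^{4/5})$. We will use their result in the following form.

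\begin{THM}[Wang--Chen {\cite[Theorem 1.4]{WC}}]\label{WC}
There is a constant $C_0\ge1$ with the following property. If at most $\ell$ vertices of a digraph belong to quasi-kernels, then at most $C_0\ell^{1/4}$ of its quasi-kernels together cover all of its vertices.
\end{THM}

Our main result improves the exponent $3/4$.

\begin{THM}\label{main}
For every $\theta>0$ there is $\delta>0$ such that for all sufficiently large $n$, every $n$-vertex digraph $D$ with $\Delta^+(D)\le n^{1-\theta}$ has a quasi-kernel $Q$ with
$$|N^+[Q]|\ge n^{3/4+\delta}.$$
\end{THM}

The conclusion is immediate if some vertex of a quasi-kernel has outdegree at least $n^{3/4+\delta}$. So for small $\theta$, the only digraphs left out are those that have vertices of outdegree above $n^{1-\theta}$, none of which belongs to a quasi-kernel. In particular, the exponent improves for all regular digraphs.

Our $\delta$ is very small: the proof gives $\delta=5^{-82}\theta$ for $\theta\le1/240$. We gain much more for triangle-free digraphs, a class proposed for study in~\cite{AHLTX}.

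\begin{THM}\label{tri}
For all sufficiently large $n$, every $n$-vertex digraph with no transitive triangle has a quasi-kernel $Q$ with $|N^+[Q]|\ge n^{4/5}/\ln^3 n$.
\end{THM}

By Spiro's transfer argument, these theorems also give progress on Conjecture~\ref{small}.

\begin{COR}\label{cor}
For every $\theta>0$ there is $\delta>0$ such that the following holds for all sufficiently large $n$. Let $D$ be an $n$-vertex digraph without sources.
\begin{itemize}
\item[\rm(a)] If $\Delta^+(D)\le n^{4/5-\theta}$, then $D$ has a quasi-kernel of size at most $n-n^{4/5+\delta}$.
\item[\rm(b)] If $D$ has no transitive triangle, then $D$ has a quasi-kernel of size at most $n-n^{5/6}/\ln^4 n$.
\end{itemize}
\end{COR}

These bounds fall well short of both conjectures, and we have not been able to remove the degree condition from Theorem~\ref{main}. That condition is used only once, in Lemma~\ref{force}.

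The proof of Theorem~\ref{main} has two new steps. First, if every vertex can be reached in two steps from many vertices that lie in quasi-kernels, then a random choice produces a large quasi-kernel. Otherwise, by deleting few vertices we can force the quasi-kernel under construction to meet a set with a small outneighborhood. Vertices forced in this way may all have the same outneighbors, so repeating the step gains nothing by itself. The second step is an induction which shows that a vertex can be forced outside any prescribed set.

Section~\ref{sec:hard} contains the lemmas common to both theorems. We prove Theorem~\ref{main} in Section~\ref{sec:main}, Theorem~\ref{tri} in Section~\ref{sec:tri}, and Corollary~\ref{cor} in Section~\ref{sec:cor}.

\section{Residuals and hard sets}\label{sec:hard}

We use the Chv\'atal--Lov\'asz deletion process, as in~\cite{Ru,Sp2,WC}. For $R\subseteq V$, a \emph{quasi-kernel of $R$} means a quasi-kernel of $D[R]$. Neighborhoods are always taken in $D$.

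For an acyclic set $A\subseteq R$, put $R/A=R\setminus N^+[A]$. We call $R/A$ a \emph{residual} of $R$, and say that it is obtained by \emph{removing} $A$. If $A'\subseteq R/A$ is acyclic, then so is $A\cup A'$, because no arc goes from $A$ to $A'$. Hence a residual of a residual of $R$ is a residual of $R$. A \emph{completion} of $A$ in $R$ is an independent set $Q\subseteq A\cup(R/A)$ such that $Q$ covers $A$ and $Q\cap(R/A)$ is a quasi-kernel of $R/A$.

\begin{LEM}\label{comp}
Let $A\subseteq R$ and $A'\subseteq R/A$ be acyclic.
\begin{itemize}
\item[\rm(a)] Every quasi-kernel of $R/A$ is contained in a completion of $A$ in $R$.
\item[\rm(b)] Every completion of $A$ in $R$ is a quasi-kernel of $R$.
\item[\rm(c)] If $Q$ is a completion of $A\cup A'$ in $R$, then $Q\cap(R/A)$ is a completion of $A'$ in $R/A$, and $Q$ is a completion of $A$ in $R$.
\end{itemize}
\end{LEM}

\begin{proof}
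For (a), add to the given quasi-kernel $K$ a kernel of $D[A\setminus N^+[K]]$. For (b), note that a set covering $A$ reaches all of $N^+[A]$ in two steps. For (c), no arc goes from $A$ to $A'$, so $Q\setminus A=Q\cap(R/A)$ covers $A'$. This gives the first assertion, and the second follows from it by (b).
\end{proof}

A set is \emph{live} in $R$ if it is contained in a quasi-kernel of $R$. By Lemma~\ref{comp}, a set that is live in a residual of $R$ is live in $R$. Also, every acyclic $A\subseteq R$ is covered by a set of size at most $|A|$ that is live in $R$. A nonempty set $U\subseteq R$ is \emph{$y$-hard} in $R$ if every set that is live in $R$ covers at most $|U|/y$ vertices of $U$.

From here to the end of Section~\ref{sec:tri}, the order $n=|V|$ is sufficiently large and $L=\ln n$. We assume that $r$ is a real number such that
\begin{equation}\label{ass}
n^{3/4}\le r\le n^{4/5}\quad\text{and}\quad |N^+[Q]|\le r\ \text{ for every quasi-kernel $Q$ of $D$},
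\end{equation}
and we put $x=n/r$. Thus a set that is live in any residual of $V$ covers at most $r$ vertices. We often use the following count. If a subset of $V$ never grows and $y\ge1$, then at most $2yL$ steps can each take away at least a $1/y$ fraction of it before it becomes empty.

Let $M(R)$ be the number of inclusion-maximal quasi-kernels of $R$. Each of them is a maximal independent set of $D[R]$. The next lemma is \cite[Lemma 4.1]{WC}, adapted to our notation.

\begin{LEM}\label{few}
There is a residual $R_0$ of $V$ with $|R_0|\ge3n/4$ such that $\ln M(R)\le100r/x$ for every residual $R$ of $R_0$.
\end{LEM}

\begin{proof}
If $R'$ is a residual of $R$, then each maximal quasi-kernel of $R'$ is the intersection of $R'$ with a maximal quasi-kernel of $R$. So $M(R')\le M(R)$.

Let $t=\lfloor x/8\rfloor\ge x/9$, and let $R$ be a residual of $V$ with $|R|\ge7n/8$. Starting from $R$, successively remove maximal quasi-kernels $Q_1,\dots,Q_t$ of the current residual. This deletes at most $n/8$ vertices. By maximality, every vertex of $Q_2\cup\dots\cup Q_t$ has an outneighbor in $Q_1$. Hence $Q_1$ is the set of sinks of the digraph induced by $Q_1\cup\dots\cup Q_t$, and by repeating this we see that the union determines the sequence. The union is acyclic, so a maximal quasi-kernel of $R$ covers it. Therefore there are at most $M(R)2^r$ sequences, and some residual $R'$ met along one of them has $\ln M(R')\le(\ln M(R)+r)/t$.

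Starting from $\ln M(V)\le n$, one application gives a residual with $\ln M\le10r$, and a second gives $R_0$.
\end{proof}

Fix $R_0$ as in Lemma~\ref{few}. Call a nonempty set $U$ \emph{$k$-dense} if some vertex of $U$ covers at least $|U|/k$ vertices of $U$. When all hard sets are dense, vertices of small outdegree can be deleted cheaply.

\begin{LEM}\label{thin}
Let $F,W\subseteq V$, $y,k\ge1$ and $s,d>0$. Suppose that every set that is live in $F$ covers at most $s$ vertices of $W$, and that every set that is $y$-hard in a residual of $F$ is $k$-dense. Then $F$ has a residual $G$ such that each vertex of $G$ covers more than $d$ vertices of $W$, and
$$|W\cap(F\setminus G)|\le2L(ys+kd).$$
\end{LEM}

\begin{proof}
Let $X$ be the set of vertices of the current residual that cover at most $d$ vertices of $W$. While $X\ne\emptyset$, do the following. If $X$ is not $y$-hard, remove a live set covering at least $|X|/y$ vertices of $X$. Otherwise remove a single vertex of $X$ covering at least $|X|/k$ vertices of $X$. There are at most $2yL$ steps of the first kind and at most $2kL$ of the second.
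\end{proof}

The proof of the next lemma applies the encoding of Wang and Chen~\cite[Section 3]{WC} to an arbitrary hard set.

\begin{LEM}\label{dense}
Let $n^{1/10}\le y\le x$. Every set that is $y$-hard in a residual of $R_0$ is $(rL^4/y^2)$-dense.
\end{LEM}

\begin{proof}
We begin with an observation. Suppose that $U$ is $y'$-hard in $R$ and is not $k$-dense, where $k\ge64$. Put $j=\lfloor k/64\rfloor$, and let $G$ be a residual of $R$ containing at least half of $U$. Then
\begin{equation}\label{many}
M(G)\ge(y'/8)^j,\ \text{ and at least $(y'/8)^j$ sets of size at most $j$ are live in $G$.}
\end{equation}
Indeed, the sets $(N^+[v]\cup N^-[v])\cap U$ with $v\in U$ have average size at most $2|U|/k$. So for at least $|U|/4$ vertices $v\in U\cap G$ this size is at most $8|U|/k$. Choosing among these vertices one at a time, we get at least $(|U|/8)^j$ ordered independent $j$-tuples in $U\cap G$. Each tuple is covered by a maximal quasi-kernel of $G$, and by a live set of size at most $j$. No live set covers more than $(|U|/y')^j$ tuples, and \eqref{many} follows.

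Put $k_0=10^4r/x$. By \eqref{many} with $y'=24$ and Lemma~\ref{few},
\begin{equation}\label{weak}
\text{every set that is $24$-hard in a residual of $R_0$ is $k_0$-dense.}
\end{equation}

Now suppose that $U$ is $y$-hard in a residual $R$ of $R_0$ and is not $(rL^4/y^2)$-dense. Let
$$j=\Big\lfloor\frac{rL^4}{64y^2}\Big\rfloor,\qquad t=\lfloor y/4\rfloor,\qquad d=\frac{|U|}{16k_0L}.$$
We construct sequences $P_1,\dots,P_t$, where $F_1=R$, the set $P_i$ is live in $F_i$, and $F_{i+1}=F_i/P_i$. By hardness, $|U\cap F_i|\ge3|U|/4$. Apply Lemma~\ref{thin} to $F_i$ and $W=U\cap F_i$, using \eqref{weak} and $s=|U|/y$. It gives a residual $G_i$ of $F_i$ in which every vertex covers more than $d$ vertices of $U\cap F_i$. At most $2L(24|U|/y+k_0d)\le|U|/4$ vertices of $U$ are lost in passing from $F_i$ to $G_i$. Let $P_i$ be any set of size at most $j$ that is live in $G_i$. By \eqref{many}, we obtain at least $(y/8)^{jt}$ sequences.

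Next we bound their number from above. The set $N^+[P_i]\cap U\cap F_i$ has size at most $|U|/y$, and each vertex of $P_i$ covers more than $d$ of its vertices. A greedy choice gives a subset $T_i$ of it that meets $N^+[v]$ for all $v\in P_i$ and has size at most $p=32k_0L^2/y$. For $h>i$, the set $T_h\subseteq F_h$ misses $N^+[P_i]$. So for $v\in P_i$, the index $i$ is the largest $h$ with $N^+[v]\cap T_h\ne\emptyset$. Thus the sequence is determined by its union and by $T_1,\dots,T_t$.

The union is acyclic, so a maximal quasi-kernel of $R$ covers it, and it has size at most $jt\le r$. Hence
$$(y/8)^{jt}\le M(R)\Big(\frac{er}{jt}\Big)^{jt}(n+1)^{pt}.$$
Since $y\le x$ and $n$ is large, we have $\ln M(R)\le jt$ and $p\ln(n+1)\le j$. Therefore $y/8\le e^3r/(jt)=O(y/L^4)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We may assume that $\theta\le1/240$. Put
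$$\delta=5^{-82}\theta,\qquad \lambda=n^\delta,\qquad q=n^{1/4}.$$
Suppose that $D$ is a counterexample. Then \eqref{ass} holds with $r=q^3\lambda$ and $x=q/\lambda$. Note that $\lambda$ exceeds any fixed power of $L$, and that $\lambda\le n^\theta\le q^{1/60}$.

For $R\subseteq V$, let $E(R)$ be the union of all quasi-kernels of $R$. For $v\in R$, let $Y_R(v)$ be the set of vertices that reach $v$ by a path of length at most $2$ in $D[R]$.

\begin{LEM}\label{random}
Every nonempty residual $R$ of $V$ has a vertex $v$ with $|Y_R(v)\cap E(R)|\le q^{18/5}$.
\end{LEM}

\begin{proof}
Suppose not, and write $E=E(R)$. Then $|E|>q^{18/5}>8r$. Each vertex of $E$ covers at most $r$ vertices.

Start with $P=\emptyset$ and $E'=E$. While $|N^+[P]\cap E|\le r$, choose a vertex whose outdegree in $D[E']$ is at least its indegree in $D[E']$. Add it to $P$, and delete it and all its in- and outneighbors from $E'$. At every moment $P$ covers at least half of $E\setminus E'$, so $E'$ does not become empty. At the end $P$ is independent, there are no arcs between $P$ and $E'$, and
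$$r<|N^+[P]\cap E|\le2r,\qquad |E\setminus E'|\le4r.$$
In particular, $|Y_R(v)\cap E'|\ge q^{18/5}/2$ for every $v\in R$.

Form $J$ by taking each vertex of $E'$ independently with probability $p=4Lq^{-18/5}$. The probability that $J$ misses some $Y_R(v)$ is at most $ne^{-2L}=1/n$. The expected number of arcs inside $J$ is at most $p^2nr=16L^2\lambda q^{-1/5}=o(1)$. So for some choice of $J$, the set $P\cup J$ is a quasi-kernel of $R$. It covers more than $r$ vertices, contrary to \eqref{ass}.
\end{proof}

\begin{LEM}\label{force}
Let $R$ be a nonempty residual of $V$. There are an acyclic set $A\subseteq R$ with $|R/A|\ge|R|-2n^{1-\theta}$, and a union $B$ of at most $q^{9/10}\lambda$ sets that are live in $R$, such that every completion of $A$ in $R$ meets $B$.
\end{LEM}

\begin{proof}
Take $v$ as in Lemma~\ref{random}, and put $Y=Y_R(v)$. Let $R'$ be any residual of $R$, and let $X=N^-(v)\cap R'$ be nonempty. We claim that some set that is live in $R'$ covers at least $|X|/(C_0q^{9/10})$ vertices of $X$.

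Starting from $R'$, remove single vertices outside $Y$ for as long as the current residual has any. No vertex of $R\setminus Y$ covers a vertex of $X$, so we reach a residual $R''$ with $X\subseteq R''\subseteq Y$. Since $E(R'')\subseteq Y\cap E(R)$, Theorem~\ref{WC} gives a quasi-kernel of $R''$ that covers at least $|X|/(C_0q^{9/10})$ vertices of $X$. It is live in $R'$, which proves the claim.

Now start from $R$ and remove $\{v\}$. Then remove live sets given by the claim until no inneighbor of $v$ is left. This takes at most $2C_0Lq^{9/10}\le q^{9/10}\lambda-1$ live sets. Let $A$ consist of $v$ and these sets. By the degree condition, the number of deleted vertices is at most
$$1+n^{1-\theta}+q^{9/10}\lambda r=1+n^{1-\theta}+n\lambda^2q^{-1/10}\le2n^{1-\theta}.$$
Let $B$ be the union of the removed live sets, together with $\{v\}$ if $\{v\}$ is live in $R$. A completion $Q$ of $A$ covers $v$, and $v$ has no inneighbor in $R/A$. Hence $Q$ meets $A$. Since $Q$ is a quasi-kernel of $R$, we have $Q\cap A\subseteq B$.
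\end{proof}

We now show that the vertex forced by Lemma~\ref{force} can be kept out of larger and larger sets. For $0\le i\le81$, put
$$a_i=5^{82-i},\qquad b_i=\lambda^{2-a_i},\qquad z_i=q^{9/10}\lambda^{1+a_0-a_i}.$$
Note that $\lambda^{a_0}=n^\theta$.

\begin{LEM}\label{avoid}
Let $0\le i\le81$, let $R$ be a residual of $R_0$ with $|R|\ge(1/2+b_i)n$, and let $S\subseteq V$ satisfy $|S|<q^{i/20}$. There are an acyclic set $A\subseteq R$ with $|R/A|\ge|R|-b_in$, and a union $B$ of at most $z_i$ sets that are live in $R$, such that every completion of $A$ in $R$ meets $B\setminus S$.
\end{LEM}

\begin{proof}
We use induction on $i$. If $i=0$, then $S=\emptyset$ and Lemma~\ref{force} applies. Let $i\ge1$, and put
$$a=a_i,\qquad y=q\lambda^{-a},\qquad k=\frac{64rL^4}{y^2},\qquad m=\lfloor\lambda^{3a+2}\rfloor.$$
Since $a_{i-1}=5a$ and $a\ge5$, we have
\begin{gather}
2yLr+mb_{i-1}n\le(2L\lambda^{1-a}+\lambda^{4-2a})n\le b_in,\label{budget}\\
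mz_{i-1}\le z_i,\qquad 16z_i/y=16\lambda n^\theta q^{-1/10}\le q^{-1/20},\label{shrink}\\
4Lk/y=256L^5\lambda^{3a+1}<m.\label{enough}
\end{gather}

{\bf Step 1:} We assign a set $C(v)\subseteq N^+[v]$ to every vertex $v$ of $S$ that is not deleted in this step. Let $U$ be the set of vertices of $S$ in the current residual for which $C(v)$ is not yet defined. While $U\ne\emptyset$, do the following.

If $U$ is not $y$-hard in the current residual, remove a live set covering at least $|U|/y$ vertices of $U$.

If $U$ is $y$-hard, let $d=\lceil|U|/k\rceil$. For as many vertices $v\in U$ as possible, choose a set $C(v)\subseteq N^+[v]\cap U$ of size $d$, so that no vertex lies in more than $4d$ of these sets. We claim that at least half of the vertices of $U$ receive a set. Otherwise at most $|U|/8$ vertices lie in exactly $4d$ sets. Let $U'$ consist of the vertices of $U$ that received no set and lie in fewer than $4d$ sets. Then $|U'|\ge|U|/4$, so $U'$ is $(y/4)$-hard. By Lemma~\ref{dense}, some vertex of $U'$ covers at least $|U|/k$, and hence at least $d$, vertices of $U'$. That vertex could have received a set, a contradiction.

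In total we remove at most $2yL$ live sets. Let $R_1$ be the final residual, and let $U_1,\dots,U_p$ be the hard sets that occurred. Each has at most half the size of the previous one, so $p\le2L$ and $\sum_s|U_s|\le2|S|$. Moreover,
\begin{equation}\label{hardU}
\text{every set that is live in $R_1$ covers at most $|U_s|/y$ vertices of $U_s$, for each $s$.}
\end{equation}

{\bf Step 2:} We apply the induction hypothesis $m$ times. Let $1\le j\le m$, and suppose that $R_j$ and $B_1,\dots,B_{j-1}$ are defined. Put
$$Z_j=N^+[B_1\cup\dots\cup B_{j-1}],\qquad S_j=\{v\in S\cap R_1:\ |C(v)\cap Z_j|>|C(v)|/2\}.$$
The set $B_1\cup\dots\cup B_{j-1}$ is a union of at most $mz_{i-1}\le z_i$ sets that are live in $R_1$. So \eqref{hardU} gives $|Z_j\cap U_s|\le z_i|U_s|/y$. The sets $C(v)$ chosen for $U_s$ have a common size $d$, and no vertex lies in more than $4d$ of them. Hence at most $8|Z_j\cap U_s|$ of them have more than half of their vertices in $Z_j$. By \eqref{shrink},
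$$|S_j|\le16z_i|S|/y<q^{(i-1)/20}.$$
By \eqref{budget}, $|R_j|\ge(1/2+b_{i-1})n$. Let $A_j$ and $B_j$ be given by the induction hypothesis for $R_j$ and $S_j$, and put $R_{j+1}=R_j/A_j$.

{\bf Step 3:} Let $A$ be the union of all sets removed in Steps 1 and 2, and let $B=B_1\cup\dots\cup B_m$. The required bounds on $A$ and $B$ follow from \eqref{budget} and \eqref{shrink}.

Let $Q$ be a completion of $A$ in $R$. By Lemma~\ref{comp}(c), $Q\cap R_j$ is a completion of $A_j$ in $R_j$, so it contains a vertex $v_j\in B_j\setminus S_j$. Suppose that $v_1,\dots,v_m$ all belong to $S$. Since $C(v_j)\subseteq N^+[B_j]$, the sets $C(v_j)\setminus Z_j$ are pairwise disjoint. They are all covered by $Q\cap R_1$, which is a quasi-kernel of $R_1$. If $C(v_j)$ was chosen for $U_s$, then $v_j\notin S_j$ implies that $C(v_j)\setminus Z_j$ contains at least $|U_s|/(2k)$ vertices of $U_s$. By \eqref{hardU}, this happens for at most $2k/y$ indices $j$ for each $s$. So $m\le4Lk/y$, contrary to \eqref{enough}. Therefore $Q$ meets $B\setminus S$.
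\end{proof}

Since $n<q^{81/20}$ and $b_{81}=\lambda^{-3}\le1/4$, Lemma~\ref{avoid} applies with $i=81$, $R=R_0$ and $S=V$. The resulting set $A$ has a completion by Lemma~\ref{comp}(a), and this completion must meet $B\setminus V=\emptyset$. This contradiction proves the theorem. \qed

\section{Proof of Theorem~\ref{tri}}\label{sec:tri}

Suppose that $D$ is a counterexample. Then \eqref{ass} holds with $r=n^{4/5}/L^3$ and $x=n^{1/5}L^3$. As $D$ has no transitive triangle, $N^-(v)$ is independent for every $v$.

Put $y=x/(32L)$, $k=rL^4/y^2$ and $d=x^3/L^8$. Then $2L(yr+kd)\le n/8$. By Lemma~\ref{dense} and Lemma~\ref{thin} with $W=V$, the set $R_0$ has a residual $R_1$ with $|R_1|\ge n/2$ in which every vertex covers more than $d$ vertices of $D$. For $v\in R_1$, fix $C(v)\subseteq N^+[v]$ of size $\lceil d\rceil$.

Starting from $R_1$, we remove live sets and build a list $Z$ of distinct vertices, which is empty at first. We work in rounds, and maintain the following between rounds.
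\begin{itemize}
\item[(i)] Every completion in $R_1$ of the union of the removed sets covers at least half of $Z$.
\item[(ii)] Every vertex $v$ of the current residual satisfies $|C(v)\setminus Z|\ge d/2$.
\end{itemize}
A round can be carried out whenever the current residual is nonempty. It has two steps.

{\bf Step 1:} We extend $Z$. For a subset $Y$ of the current residual, let $g(Y)=|\bigcup_{u\in Y}C(u)\setminus Z|$. We find a nonempty $Y$ such that, after the removals in this step, every completion $Q$ satisfies
\begin{equation}\label{half}
g(Q\cap Y)\ge g(Y)/2.
\end{equation}

Let $s=\lceil\log_2n\rceil+1$ and $\eta=1/(s+1)$. Remove a live set $\{v\}$, and let $X$ denote the set of inneighbors of $v$ in the current residual. While $X\ne\emptyset$ and some live set $P$ has $|N^+(P)\cap X|\ge\eta|X|$, remove $P\setminus X$. Since $X$ is independent, this deletes at least $\eta|X|$ vertices of $X$.

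If $X$ becomes empty, then no inneighbor of $v$ lies in a removed set or in the current residual. So every completion contains $v$, and we take $Y=\{v\}$.

Otherwise we stop at a residual $R$ in which every live set has fewer than $\eta|X|$ outneighbors in $X$. Some quasi-kernel $K$ of $R$ covers the independent set $X$, and then $|K\cap X|>s\eta|X|$. For $1\le i\le s$, let $g_i$ be the minimum of $g(Y)$ over all $Y\subseteq K\cap X$ with $|Y|\ge i\eta|X|$. Since $1\le g_1\le\dots\le g_s\le n$, we have $g_{i+1}\le2g_i$ for some $i<s$. Let $Y$ attain $g_{i+1}$. It is live in $R$, and we remove it. For any completion $Q$, the set $Q\cap R$ is a quasi-kernel of $R$ that covers $Y$, by Lemma~\ref{comp}. So $|Q\cap Y|\ge|Y|-\eta|X|\ge i\eta|X|$, and $g(Q\cap Y)\ge g_i\ge g(Y)/2$.

In both cases we have removed at most $5L^2$ live sets. Append the $g(Y)\ge d/2$ vertices of $\bigcup_{u\in Y}C(u)\setminus Z$ to $Z$. Property (i) holds by \eqref{half}, and by Lemma~\ref{comp}(c) later removals preserve it.

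{\bf Step 2:} We restore (ii). A \emph{block} is the set of entries of $Z$ in positions $h2^i+1,\dots,(h+1)2^i$, where $h,i\ge0$ and all these positions are filled. For each new block $I$, we delete all vertices $v$ with $|C(v)\cap I|\ge d/(4L)$, as follows.

While such vertices remain, some $z\in I$ belongs to $C(v)$ for at least a $d/(4L|I|)$ fraction of them. These lie in $N^-[z]$. As $N^-[z]$ is a union of two independent sets, removing at most two live sets deletes all of it. So at most $16L^2|I|/d$ removals suffice for $I$. The list $Z$ is a union of at most $2L$ blocks, so (ii) now holds.

\medskip
By (i) and \eqref{ass}, we always have $|Z|\le2r$. Hence there are at most $4r/d$ rounds, and the last one leaves an empty residual. On the other hand, the sizes of all blocks sum to at most $2L|Z|\le4Lr$. So the number of live sets removed is at most
$$\frac{20L^2r}{d}+\frac{64L^3r}{d}\le\frac{100L^{11}r}{x^3}=\frac{100x}{L^4}.$$
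They cover at most $100n/L^4<|R_1|$ vertices, a contradiction. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

Let $Q$ be a smallest quasi-kernel of $D$, let $f=n-|Q|$, and let $F=V\setminus N^+[Q]$. Suppose that $t$ quasi-kernels of $F$ together cover $F$. Then
\begin{equation}\label{transfer}
n\le(t+2)f.
\end{equation}
This inequality comes from the proof of \cite[Lemma 3.4]{Sp2}, and we recall the argument.

Choose $Q_1\subseteq Q$ with $N^+(Q_1)=N^+(Q)$ and $|Q_1|\le f$, and put $Q_2=Q\setminus Q_1$. No $v\in Q_2$ has an inneighbor in $N^+(Q)$, since otherwise $Q\setminus\{v\}$ would be a quasi-kernel. As $D$ has no sources, each $v\in Q_2$ has an inneighbor in $F$. For a quasi-kernel $K$ of $F$, let $C_K$ be the set of vertices of $Q_2$ at distance at most $2$ from $K$. Then $K\cup(Q_2\setminus C_K)\cup(Q_1\setminus N^+(K))$ is a quasi-kernel of $D$, so $|C_K|\le|K|\le f$ by the choice of $Q$. The sets $C_K$ of our $t$ quasi-kernels have union $Q_2$, and \eqref{transfer} follows.

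Now suppose that for some $y\ge1$ and $m_0$, every subset of $F$ of size $m\ge m_0$ has a quasi-kernel covering at least $m/y$ of its vertices. Remove such quasi-kernels until fewer than $m_0$ vertices remain, and apply Theorem~\ref{WC} to the rest. All sets used are live in $F$, so we may take
$$t\le2y\ln n+C_0m_0^{1/4}.$$

For (a), we may assume $\theta<1/2$. Let $m_0=n^{4/5-\theta/2}$. For $m_0\le m\le n$ we have $\Delta^+(D)\le m^{1-\theta/2}$. So Theorem~\ref{main} allows $y=f^{1/4-\delta'}$ for some $0<\delta'<1/4$ depending only on $\theta$. By \eqref{transfer},
$$n\le2f^{5/4-\delta'}\ln n+(C_0n^{1/5-\theta/8}+2)f.$$
Hence $f\ge n^{4/5+\delta}$ for a suitable $\delta>0$.

For (b), Theorem~\ref{tri} allows a constant $m_0$ and $y=f^{1/5}\ln^3n$. Then \eqref{transfer} gives $n=O(f^{6/5}\ln^4n)$, and so $f\ge n^{5/6}/\ln^4n$. \qed

\end{document}
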